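# Fréchet differentiability of obliquely reflected diffusions in curved domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipshutz and Ramanan proved directional pathwise differentiability of reflected diffusions in a fixed convex polyhedron, with constant reflection on each face, under two hypotheses on the sample paths. We allow curved faces, state-dependent oblique reflection and perturbations of the domain. We show that both path hypotheses hold automatically when the noise is nondegenerate in the normal directions at the boundary. We also strengthen the conclusion to almost sure Fréchet differentiability with a polynomial remainder, and obtain Hölder continuity of the derivative in $L^p$ up to the corners.

## 1. Results

### 1.1 Previous work

For unit diffusion matrix, differentiability in the starting point was proved:

- in the orthant with normal reflection, by Deuschel and Zambotti [DZ];
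- in polyhedra until the first visit to a corner, by Andres [A1];
- in smooth domains with normal reflection, by Burdzy [B] and Andres [A2].

Boundary sensitivities of expectations were studied in [CGK], and directional derivatives of polyhedral Skorokhod maps in [MR, LR1, BC].

The strongest result I know for domains with corners is [LR2, Theorem 3.13]; it is also the basis of the recent work [LZ]. It treats a fixed convex polyhedron with constant reflection on each face. It assumes that the path has a "boundary jitter" property and avoids an exceptional set $\mathcal W$ of corners. For each fixed direction of perturbation, it gives a one-sided derivative almost surely and characterizes it by a constrained linear equation. Jitter is verified there under uniform ellipticity. The set $\mathcal W$ is shown to be empty when the reflection directions at each corner are linearly independent.

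### 1.2 Setting

The parameter $\alpha$ ranges over a neighbourhood of $\alpha_0\in\mathbb R^M$. Put
$$G^\alpha=\{x\in\mathbb R^J:\rho_i(\alpha,x)\ge0,\ 1\le i\le N\},\qquad I(\alpha,x)=\{i:\rho_i(\alpha,x)=0\},\qquad n_i=\nabla_x\rho_i .$$
The direction of reflection on face $i$ is $d_i(\alpha,x)$. The drift and dispersion are $b$ and $\sigma$. We assume:

**(R)** The functions $b,\sigma,d_i$ are bounded. The first derivatives of $b,\sigma,d_i,\rho_i$ in $(\alpha,x)$ are bounded and $\gamma$-Hölder for some $\gamma\in(0,1]$. The second derivatives of $d_i$ in $x$ are bounded and continuous.

**(N)** There is $c>0$ such that $|\sigma(\alpha_0,x)^Tv|\ge c|v|$ whenever $x\in G^{\alpha_0}$ and $v\in\operatorname{span}\{n_i(\alpha_0,x):i\in I(\alpha_0,x)\}$.

A family of pairs $(n_i,d_i)$ with $n_i\cdot d_i>0$ satisfies the Dupuis–Ishii condition **(DI)** if there are $\delta>0$ and a compact convex symmetric neighbourhood $B$ of $0$ with the following property: if $z\in\partial B$ and $|n_i\cdot z|<\delta$, then every normal to $B$ at $z$ is orthogonal to $d_i$. This is Assumption 2.5 of [LR2]. It holds for any single face and for generalized Harrison–Reiman data [DI, DR].

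We assume one of two geometries.

**(C)** *Curved faces.* At each $x\in G^{\alpha_0}$, the vectors $d_i(\alpha_0,x)$, $i\in I(\alpha_0,x)$, are linearly independent, and the corresponding pairs $(n_i,d_i)$ satisfy (DI). Either $\bigcup_\alpha G^\alpha$ is bounded, or the $n_i$ are constant and the $d_i$ depend only on $\alpha$.

**(P)** *Arbitrary polyhedra.* The functions $\rho_i=n_i\cdot x-c_i$ and the constant vectors $d_i$ do not depend on $\alpha$. The polyhedron $G$ has nonempty interior and no redundant inequality, and (DI) holds. There is a map $\pi:\mathbb R^J\to G$ fixing $G$ with $\pi(x)-x\in\operatorname{cone}\{d_i:i\in I(\pi(x))\}$.

Together these include every geometry allowed in [LR2]. In case (P), put
$$\mathcal W=\{x\in G:\operatorname{span}\{d_i:i\in I(x)\}+\{n_i:i\in I(x)\}^\perp\ne\mathbb R^J\}.$$
In case (C), put $\mathcal W=\emptyset$.

To treat both cases at once, in (C) let $D=(d_1,\dots,d_N)$ and let $e_i$ be the standard basis of $\mathbb R^N$. In (P) let $D=\mathrm{Id}$ and $e_i=d_i$. For $\lambda=(\alpha,x)$ and a Brownian motion $W$, the reflected diffusion is the continuous adapted pair $(Z,K)=(Z^\lambda,K^\lambda)$ with $K_0=0$ and
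$$Z_t=X_t+\int_0^tD(\alpha,Z_s)\,dK_s\in G^\alpha,\qquad X_t=x+\int_0^tb(\alpha,Z_s)\,ds+\int_0^t\sigma(\alpha,Z_s)\,dW_s,\tag{1}$$
$$K_t-K_s\in\operatorname{cone}\{e_i:Z\text{ touches face }i\text{ during }[s,t]\}.$$

In (C), put $L=K$ and $F=(b,\sigma,D)$. In (P), where $K$ may have infinite variation, put $L=0$ and $F=(b,\sigma,0)$. Let $S_t=(t,W_t,L_t)$ and $D_t=D(\alpha,Z_t)$. By Itô's formula, $D_t-D_0$ is an integral against $S$ with bounded integrand. Write $F'$ and $\rho_i'$ for derivatives in $(\alpha,x)$, and define
$$\mathcal T(\beta,\varphi,k)_t=\int_0^tF'(\alpha,Z_s)[\beta,\varphi_s]\,dS_s-\int_0^t(dD_s)\,k_s .$$

The **derivative equation** in direction $(\beta,y)$ asks for an adapted càdlàg pair $(\varphi,k)$ with
$$\begin{aligned}
&\varphi_t=y+\mathcal T(\beta,\varphi,k)_t+D_tk_t,\\
&\rho_i'(\alpha,Z_t)[\beta,\varphi_t]=0\quad\text{for }i\in I(\alpha,Z_t),\\
&k_0\in\operatorname{span}\{e_i:i\in I(\alpha,x)\},\\
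&k_t-k_s\in\operatorname{span}\{e_i:Z\text{ touches face }i\text{ during }(s,t]\}.
\end{aligned}\tag{2}$$
The two terms containing $k$ in the first line represent $\int D\,dk$, integrated by parts. In the setting of [LR2], $\varphi$ is their derivative process.

### 1.3 Main theorem

**Theorem A.** Assume (R), (N), and (C) or (P). There is an open ball $U$ centred at $\alpha_0$ such that (1) has a pathwise unique strong solution for every $\lambda$ in
$$\Lambda=\{(\alpha,x):\alpha\in U,\ x\in G^\alpha\},$$
with a version continuous in $(\lambda,t)$. For every $\lambda$, almost surely $Z^\lambda_t\notin\mathcal W$ for all $t>0$.

Fix $T<\infty$ and $\lambda=(\alpha,x)\in\Lambda$ with $x\notin\mathcal W$.

1. Equation (2) has a unique solution. It has the form $\varphi_t=\mathcal J^\lambda_t[\beta,y]$ with $\mathcal J_t^\lambda$ linear, and $\sup_{t\le T}|\mathcal J_t^\lambda|$ has all moments.

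2. There is $\theta>0$ such that, almost surely, for every $t\in(0,T)$ at which $Z_t^\lambda$ lies on no face,
$$Z_t^{\lambda'}=Z_t^\lambda+\mathcal J_t^\lambda[\lambda'-\lambda]+O(|\lambda'-\lambda|^{1+\theta})\qquad\text{as }\lambda'\to\lambda\text{ in }\Lambda.$$
Each fixed $t>0$ is almost surely such a time.

3. Almost surely, for every $t\in(0,T)$ and every $v$ with $\lambda+\varepsilon v\in\Lambda$ for small $\varepsilon>0$, the limit
$$\lim_{\varepsilon\downarrow0}(Z_t^{\lambda+\varepsilon v}-Z_t^\lambda)/\varepsilon$$
exists and equals $\mathcal J^\lambda_t[v]$ or $\mathcal J^\lambda_{t-}[v]$. The process $\mathcal J^\lambda$ jumps only when an excursion from the boundary ends on exactly one face.

4. For $p\ge2$ and $t_0>0$ there are $C,\theta_p>0$ such that, for $t\in[t_0,T]$ and $|\lambda'-\lambda|\le1$,
$$\big\|Z_t^{\lambda'}-Z_t^\lambda-\mathcal J^\lambda_t[\lambda'-\lambda]\big\|_{L^p}\le C|\lambda'-\lambda|^{1+\theta_p}.$$
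If $\mathcal W=\emptyset$, the constants do not depend on $\lambda$, and
$$\|\mathcal J_t^{\lambda'}-\mathcal J_t^\lambda\|_{L^p}\le C|\lambda'-\lambda|^{\theta_p}.$$

**Corollary B.** Suppose $\mathcal W=\emptyset$, $t>0$, and $f$ has a bounded Hölder gradient. Then $\Theta(\lambda)=\mathbb Ef(Z_t^\lambda)$ is $C^{1,\theta}$ on $\Lambda$ for some $\theta>0$, and $\Theta'=\mathbb E[\nabla f(Z_t)^T\mathcal J_t]$. Moreover, $d_i\cdot\nabla_x\Theta=0$ at every point of face $i$, including corners.

### 1.4 What is new

Compared with [LR2]:

- Faces may be curved, reflection may depend on the state, and the domain may depend on the parameter.
- Jitter and avoidance of $\mathcal W$ are proved under (N), which is weaker than uniform ellipticity.
- Directional derivatives become Fréchet derivatives with a rate.
- The derivative is Hölder continuous in $L^p$, and the semigroup has a Hölder gradient up to the corners.

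The uniformly elliptic coefficients of linear growth in [LR2] are covered for assertions 1–3 by localization. Compose $b,\sigma$ with a smooth bounded radial map of the convex set $G$ into itself that is the identity on a large ball. Thus Theorem A contains [LR2, Corollary 3.15].

There are two limitations. I do not recover the conditional statement of [LR2] for diffusions that violate (N) but are assumed to jitter. For normal reflection, (R) requires a $C^3$ boundary, whereas [B] needs $C^2$.

Condition (N) cannot be weakened to $\sigma^Tn_i\ne0$ for each $i$. In $\mathbb R_+^2$, take $d_1=(1,1)$, $d_2=(0,1)$, $\sigma=(1,1)^T$, $b=(0,\alpha)$ and $x=0$. Then $Z^1$ is reflected Brownian motion and
$$Z_t^2=Z_t^1+\alpha t+\sup_{s\le t}(-\alpha s-Z_s^1)^+ .$$
At $\alpha=0$ the right derivative is $t$. The left derivative is $t-g_t$, where $g_t>0$ is the last zero of $Z^1$ before $t$.

**Method.** The norm given by $B$ comes from [DI], and its dual description from [DR]. The ideas that repeated visits to all faces at a corner contract perturbations, and that such visits can be produced scale by scale, come from [LR1, LR2]. We prove a contraction for finite differences and make the visits quantitative on a deterministic time grid. This shows directly that finite differences are almost linear in the perturbation. No differentiability theorem from those papers is used.

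**Notation.** We write $|f|_T=\sup_{[0,T]}|f|$, $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, and $\operatorname{osc}$ for oscillation. We may take $T$ to be an integer. Positive constants $c,C$ change from line to line. The symbol $\Xi$ denotes a nonnegative random variable, also changing, each of whose moments is bounded uniformly in the parameter points and in $\varepsilon$.

## 2. Local geometry and contraction

A *frame* consists of $I_0=I(\alpha_0,x_0)$ and the values $n_i^0,d_i^0,D^0$ at a point $(\alpha_0,x_0)$ with $x_0\in G^{\alpha_0}$. In (C), call any subset of such an $I_0$ *admissible*. In (P), call the sets $I(x)$, $x\in G$, admissible. In both cases admissible sets are closed under intersection; in (P), take midpoints.

Given a frame and a nonempty admissible $I\subset I_0$, put
$$Qv=(n_i^0\cdot v)_{i\in I},\qquad E=Q\mathbb R^J,\qquad m_i=Qd_i^0/(n_i^0\cdot d_i^0).$$

The map $Q$ is injective on $\operatorname{span}\{d_i^0:i\in I\}$. Indeed, if $v\ne0$ and $Qv=0$, then by (DI) a functional supporting $B$ in direction $v$ annihilates all these $d_i^0$, but not $v$. Hence
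$$|k|\le C|QD^0k|\qquad\text{for }k\in\operatorname{span}\{e_i:i\in I\}.\tag{3}$$

Call $I$ *regular* if the $m_i$ span $E$. In (C), every admissible set is regular and $E=\mathbb R^I$. In (P), $I(x)$ is regular exactly when $x\notin\mathcal W$.

In both cases $(\rho_i)_{i\in I}$ maps the domain into the cone $E\cap\mathbb R_+^I$. This cone contains a strictly positive vector. For each $i$, it also contains a vector whose only zero coordinate is the $i$th.

Give $E$ the norm $\|\cdot\|$ with unit ball $QB$. Then
$$\|v\|\le1,\ |s|\le\delta\quad\Longrightarrow\quad\|v+(s-v^i)m_i\|\le1.$$
It suffices to check the corresponding statement in $\mathbb R^J$ for $|s|<\delta$. If the new point lay outside $B$, its supporting functional would annihilate $d_i^0$ by (DI). It would then take the same value, greater than $1$, at the original point of $B$, which is impossible.

Consequently, for every functional $\ell$ of dual norm one and every $\|v\|\le1$,
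$$\ell(v)+\big(\delta-v^i\operatorname{sgn}\ell(m_i)\big)|\ell(m_i)|\le1.\tag{4}$$
In particular, if $\ell(v)=\|v\|$, then
$$\ell(m_i)\ne0\quad\Longrightarrow\quad v^i\operatorname{sgn}\ell(m_i)\ge\delta\|v\|.\tag{5}$$

**Lemma 1.** Let $u=\psi+w$ be continuous paths in $E$ on $[s,t]$, with $w_s=0$. Suppose the increment of $w$ over each closed subinterval lies in
$$\operatorname{cone}\big(\{m_i:\min u^i\le0\}\cup\{-m_i:\max u^i\ge0\}\big),$$
where the extrema are over that subinterval.

(a) We have $\sup\|u\|\le\|u_s\|+C\operatorname{osc}\psi$. Hence $\sup|u|+\sup|w|\le C\sup|\psi|$.

(b) If $I$ is regular and each $u^i$ has a zero, then $\|u_t\|\le q\|u_s\|+C\operatorname{osc}\psi$.

The constants $C$ and $q<1$ depend only on the frame.

*Proof.* Put $v=u_s+w$, so that $|u-v|\le\operatorname{osc}\psi$. Choose any $R>\max(\|u_s\|,2\delta^{-1}\operatorname{osc}\psi)$ and rescale so that $R=1$. For a unit functional $\ell$, let
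$$g(\ell)=\tfrac\delta2\min\{|\ell(m_i)|:\ell(m_i)\ne0\}\in(0,\infty].$$

Suppose $\|v_r\|\le1$ and $\ell(v_r)>1-g(\ell)$. By (4), $u_r^i$ has strictly the sign of $\ell(m_i)$ whenever $\ell(m_i)\ne0$. Therefore $\ell(v)$ is nonincreasing near $r$.

Apply this at a first time with $\|v_r\|=1$, using a supporting functional. This gives a contradiction, so $\|v\|<1$ throughout. Letting $R$ decrease proves (a).

In (b), every $\ell$ has $\ell(m_i)\ne0$ for some $i$. At a zero of $u^i$ we must have $\ell(v)\le1-g(\ell)$, and the local monotonicity preserves this inequality afterwards. Thus $v_t$ lies in
$$\{v:\|v\|\le1,\ \ell(v)\le1-g(\ell)\text{ for every unit functional }\ell\}.$$
This compact set misses the unit sphere, so it lies in a ball of radius $q<1$. ∎

The hypothesis holds for differences of reflected paths. Suppose $Z,Z'$ touch only faces in $I$, and put
$$u^i=\rho_i(\alpha',Z')-\rho_i(\alpha,Z),\qquad w=QD^0\big((K'-K)-(K'_s-K_s)\big).\tag{6}$$
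Then $u^i\le0$ when $Z'$ touches face $i$, and $u^i\ge0$ when $Z$ does.

**Choice of frames.** Assign to each frame a small tolerance $\eta>0$. Whenever a term $C\eta$ is absorbed below, that $C$ depends only on the frame and on the constants in (R) and (N). So $\eta$ can be fixed first.

There are then a ball $U$, a radius $r_0>0$ and finitely many frames with the following properties.

- **(L1)** Each $x\in\bigcup_{\alpha\in U}G^\alpha$ has a measurably chosen frame such that, on $U\times B(x,r_0)$, we have $\rho_j\ge r_0$ for $j\notin I_0$, and $|D-D^0|,\ |n_i-n_i^0|\le\eta$ for $i\in I_0$. On the same set, the inequality in (N) holds with $c/2$ on $\operatorname{span}\{n_i^0:i\in I_0\}$.
- **(L2)** If $x\in G^\alpha$ and $\rho_i(\alpha,x)\le r<r_0$ for $i\in A$, there is a smallest admissible set $\bar A\supset A$, and $\sum_{i\in\bar A}\rho_i(\alpha,x)\le Cr$.
- **(L3)** For each $\lambda\in\Lambda$ there is a uniformly well-conditioned basis $(v_l)$ of $\mathbb R^{M+J}$, consisting of unit vectors, with $\lambda+\varepsilon v_l\in\Lambda$ for $0\le\varepsilon\le c$.

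For bounded domains, (L1) follows by compactness. For polyhedra, use Hoffman's bound: the distance to the solution set of a feasible linear system is at most a constant times the residual. For an infeasible system the residual is bounded below. Hence the faces within $Cr_0$ of $x$ meet at a point of $G^{\alpha_0}$ within $C'r_0$ of $x$, and we use the frame there.

Hoffman's bound also gives (L2) in case (P); in case (C), $\bar A=A$. For (L3), take vectors near a direction that points strictly into $U$ and strictly increases every $\rho_i$, $i\in I_0$.

## 3. A priori estimates

**Lemma 2.** On an interval $[s,t]$ with $\operatorname{osc}X\le c$, we have
$$\operatorname{osc}Z+\operatorname{osc}K\le C\operatorname{osc}X.$$
Use the frame at $Z_s$. If only faces of an admissible $I\subset I_0$ are touched, then $z=(\rho_i(\alpha,Z))_{i\in I}$ satisfies
$$\operatorname{osc}(z-QD^0K-QX)\le C\eta\operatorname{osc}X.$$

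*Proof.* Until $Z$ leaves $B(Z_s,r_0)$, (L1) bounds the last oscillation by $C\eta(\operatorname{osc}X+\operatorname{osc}K)$. In (C) this uses monotonicity of $K$; in (P) the oscillation is zero.

Apply Lemma 1(a) with $I=I_0$ and $u=z-z_s$. Using (3) and absorbing the $\eta$ term, we get $\operatorname{osc}K\le C\operatorname{osc}X$. The bound on $Z$ follows, and for small $c$ it prevents $Z$ from leaving the ball. ∎

Consider at most $M+J+2$ solutions driven by $W$. For small $a>0$, let $\tau_0=0$. Let $\tau_{j+1}$ be the first $t$ at which $t-\tau_j$, plus the sum of the oscillations of their processes $X$ on $[\tau_j,t]$, equals $a$. Put $j(t)=\max\{j:\tau_j\le t\}$.

Since $b,\sigma$ are bounded, $\mathbb E[e^{-\mu(\tau_{j+1}-\tau_j)}\mid\mathcal F_{\tau_j}]\to0$ uniformly as $\mu\to\infty$. Therefore
$$\mathbb P(\tau_j\le T)\le C_\zeta\,\zeta^j\qquad\text{for every }\zeta>0.\tag{7}$$
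By Lemma 2, increments of $(Z,K)$ have $L^p$ norm at most $C|t-s|^{1/2}$. Their $2/5$-Hölder constants are thus bounded by $\Xi$.

For a large constant $\kappa$, independent of $a$, define
$$[\![V]\!]_t=\sup_{s\le t}\kappa^{j(t)-j(s)+1}|V_s|.$$

**Lemma 3.** Let $\tilde S$ consist of time, $W$, and the processes $L$ of these solutions. Suppose $V=V^0+\int g\,d\tilde S$ is continuous and adapted, with $|g_t|\le C_0[\![V]\!]_t$. If $a$ is small enough in terms of $p,C_0,\kappa$, then
$$\big\||V|_T\big\|_p\le C\big\||V^0|_T\big\|_{2p}.$$

*Proof.* By stopping, we may assume that the numbers $\mu_j=\||V|_{\tau_j\wedge T}\|_{2p}$ are finite. Put $\mu=\||V^0|_T\|_{2p}$. The Burkholder–Davis–Gundy (BDG) inequality and Lemma 2 give
$$\mu_{j+1}\le\mu_j+2\mu+C\sqrt a\sum_{l=0}^j\kappa^{j-l+1}\mu_{l+1}.$$
Choose $a$ with $C\kappa\sqrt a\le1/2$. Induction gives $\mu_j\le(2\kappa+6)^j\mu$. Finally,
$$\big\||V|_T\big\|_p\le\sum_j\mu_{j+1}\mathbb P(\tau_j\le T)^{1/(2p)},$$
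and (7) applies. ∎

For solutions at $\lambda$ and $\lambda'$, write $\Delta$ for the primed quantity minus the unprimed one. Define
$$\Psi=\Delta Z-D_t\Delta K,\qquad \Delta^*=|\Delta\alpha|+|\Delta Z|_T+|\Delta K|_T.$$
Integration by parts gives
$$\Psi=\Delta x+\int\Delta F\,dS-\int(dD)\,\Delta K+\int\Delta D\,d\Delta L.\tag{8}$$
In (P) the last two terms vanish.

**Lemma 4.** Both $\Delta^*$ and the $1/3$-Hölder constant of $\Psi$ are at most $\Xi|\Delta\lambda|$.

*Proof.* Put $V=(\Delta\alpha,\Psi)$. We claim that, for $t\in[\tau_j,\tau_{j+1}]$,
$$|\Delta K_t|\le\kappa\max\Big(|\Delta K_{\tau_j}|,\ \sup_{[\tau_j,t]}|V|\Big).\tag{9}$$
If $|\Delta Z_{\tau_j}|>r_0/2$, this follows from $\operatorname{osc}\Delta K\le Ca\le|\Delta Z_{\tau_j}|$.

Otherwise both paths stay in $B(Z_{\tau_j},r_0)$. With $I=I_0$ and $s=\tau_j$ in (6),
$$|u-w|\le C\big(|V|+|\Delta K_{\tau_j}|+\eta|\Delta K-\Delta K_{\tau_j}|\big).$$
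Lemma 1(a) and (3) give (9).

Iterating, $|\Delta K_t|\le[\![V]\!]_t$. All integrands in (8) are therefore bounded by $C[\![V]\!]_t$. Lemma 3 and (7) give the bound on $\Delta^*$. Then (8) gives $\|\Psi_t-\Psi_s\|_p\le C|\Delta\lambda||t-s|^{1/2}$, and Kolmogorov's criterion finishes the proof. ∎

**Existence and uniqueness.** Lemma 4 gives pathwise uniqueness. In (P), the deterministic reflection problem is solvable for every continuous input starting in $G$, and (1) has a strong solution; see [R] and [LR2, Propositions 2.8 and 2.16].

In (C), let $\mathsf M$ be the restriction of $QD^0$ to $\mathbb R^{I_0}$. Suppose $l^i(\mathsf Ml)^i\le0$ for all $i$. By (5), a supporting functional at $\mathsf Ml$ gives $\|\mathsf Ml\|\le0$, so $l=0$. This is the sign-reversal characterization of a P-matrix. The orthant Skorokhod problem for $\mathsf M$ is therefore solvable for all continuous inputs [BK]. Its regulator map $\Phi$ is Lipschitz by Lemma 1(a).

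Freeze $b,\sigma,D$ at the current point $\bar x$ until either time or $X$ has moved by $1/n$. If $\tilde X$ is the increment of $X$ during this step, solve
$$l=\Phi\big(\rho_{I_0}(\alpha,\bar x+\tilde X+D(\alpha,\bar x)l)-\mathsf Ml\big).$$
The right side is a $C\eta$-contraction on paths starting at $0$ and bounded by $C/n$. Repeating the step gives a reflected process with piecewise frozen coefficients.

The proof of Lemma 2 applies to these processes uniformly for large $n$, so they are tight. By convergence of stochastic integrals [KP], any limit is a weak solution of (1). Yamada–Watanabe gives a strong solution.

In both cases, Lemma 4 and Kolmogorov's criterion give a version of $(Z^\lambda,K^\lambda)$ continuous in $\lambda$. The state constraint and the cone condition in (1) are closed under uniform limits, so they hold for all $\lambda$ simultaneously.

We also need a pathwise bound for the linearized problem.

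**Lemma 5.** Let $k$ be bounded and right-continuous on $[0,t]$, and zero before time $0$. Suppose that for each $s\in[0,t]$ there is a set $A_s\subset\{i:\rho_i(\alpha,Z_s)<r_0\}$ such that:

- $k_s-k_r\in\operatorname{span}\{e_i:i\in A_s\}$ for all $r<s$ sufficiently close to $s$;
- $|n_i(\alpha,Z_s)\cdot D_sk_s|\le\chi_s$ for $i\in A_s$.

Then $|k_t|\le[\![\chi]\!]_t$, provided $\kappa$ is large enough.

*Proof.* Work on $[\tau_j,\tau_{j+1}\wedge t]$ in the frame at $Z_{\tau_j}$, with $I=I_0$. Put $\bar k=k_{\tau_j}$ if $j\ge1$, and $\bar k=0$ if $j=0$. The first hypothesis and right-continuity give $k-\bar k\in\operatorname{span}\{e_i:i\in I_0\}$.

Let $v=QD^0(k-\bar k)$. For $i\in A_s$,
$$|v_s^i|\le\chi^*:=\sup\chi+C|\bar k|+C\eta\sup\|v\|.$$
Suppose $\|v\|$ reaches or exceeds a level greater than $\chi^*/\delta$, and let $s$ be the first such time. By (5), a supporting functional at $v_s$ annihilates $m_i$ for all $i\in A_s$. Then $\|v_r\|\ge\|v_s\|$ just before $s$, a contradiction.

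Hence $\sup\|v\|\le\chi^*/\delta$, and (3) gives $\sup|k|\le C(|\bar k|+\sup\chi)$. Now iterate over $j$. ∎

## 4. Behaviour near the boundary

Fix one solution and a threshold $\nu\in(0,r_0)$. We use the following terms.

- Face $i$ is *near* at time $t$ if $\rho_i(\alpha,Z_t)\le\nu$.
- An *$i$-push* is an interval $[s,t]$ during which no other face is near and $|K_t-K_s|\ge\nu$.
- An *$I$-block* is an interval containing an $i$-push for each $i\in I$.

Blocks are counted with disjoint interiors. Put
$$\varrho_t=r_0\wedge\min_i\rho_i(\alpha,Z_t),\qquad\varrho_t^I=\sum_{i\in I}\rho_i(\alpha,Z_t).$$

**Lemma 6.** There are $c_0,r_1,C_1>0$ such that the following hold for $r\le r_1$ and any stopping time $\tau$, on $\{\tau<\infty\}$.

(a) $\mathbb P(\varrho_{\tau+r^2}\ge c_0r\mid\mathcal F_\tau)\ge c_0$.

(b) Let $I$ be admissible and $r\ge C_1\nu$. On $\{\varrho^I_\tau=r\}$, with conditional probability at least $c_0$, an $I$-block is completed after $\tau$, or a face outside $I$ is near, before $\varrho^I$ reaches $2r$. If $|I|\ge2$, we may also require this to happen before $\varrho^I$ reaches $r/2$.

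*Proof.* Use the frame at $Z_\tau$. In (a) take $I=I_0$; if this set is empty, Lemma 2 suffices. In (b), $I\subset I_0$ by (L1). Let $z$ be as in Lemma 2.

We construct a reflected path $\bar z$ in $E\cap\mathbb R_+^I$ on $[0,1]$, starting at $z_\tau/r$, with pushing term $\bar y$.

- In (a), move with a constant velocity whose coordinates are all at least $1$, and let $\bar y=0$.
- In (b), visit for each $i\in I$ a fixed point whose only zero coordinate is $i$. Wait there while $\bar y$ increases by $m_i$. If $|I|\ge2$, choose these points and the connecting segments in $\{\sum_iv^i=1\}$.

The input $\bar z-\bar z_0-\bar y$ has a Lipschitz constant depending only on the frame. By (L1), $Q\sigma(\alpha,Z_\tau)$ maps onto $E$ with a bounded right inverse. So the input equals $Q\sigma(\alpha,Z_\tau)\bar w$ for a uniformly Lipschitz, $\mathcal F_\tau$-measurable path $\bar w$.

By the Cameron–Martin formula, $(W_{\tau+r^2\cdot}-W_\tau)/r$ stays within $\eta$ of $\bar w$ with conditional probability bounded below. Also,
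$$r^{-1}\sup_{t\le r^2}\big|X_{\tau+t}-X_\tau-\sigma(\alpha,Z_\tau)(W_{\tau+t}-W_\tau)\big|\longrightarrow0$$
uniformly in conditional probability as $r\to0$. To see this, stop when $\operatorname{osc}X$ reaches $\sqrt r$, and use Lemma 2 and the Lipschitz continuity of $\sigma$.

On the event that both errors are at most $\eta$, Lemmas 2 and 1(a) apply. They show that the rescaled pair $(z,QD^0(K-K_\tau))$ stays within $C\eta$ of $(\bar z,\bar y)$ until a face outside $I$ is near. This proves (a).

In (b), each waiting interval has a $K$-increment of size at least $cr$, while the other faces of $I$ satisfy $\rho_j\ge cr$. It is therefore a push if $C_1$ is large. ∎

Let $I$ be admissible and $C_1\nu\le r'<r\le r_1$. An *inward crossing* from a stopping time $\tau$ occurs if $\varrho^I_\tau\ge r$ and $\varrho^I$ later reaches $r'$, with no face outside $I$ near in the meantime. The crossing ends at the first such time. An *outward crossing*, from $\varrho^I_\tau\le r'$ to $r$, is defined in the same way.

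**Lemma 7.** After decreasing $r_1$, the following hold.

(a) $\mathbb P(\varrho_t\le r)\le C(r/\sqrt t)^c$ for all $r>0$ and $0<t\le T$.

(b) The probability that an outward crossing occurs and contains fewer than $\lfloor c\log(r/r')\rfloor$ $I$-blocks is at most $C(r'/r)^c$. The same holds for inward crossings if $|I|\ge2$.

(c) If $I$ is not regular, the probability of an inward crossing during which $\operatorname{osc}Z\le r_1$ is at most $C(r'/r)^c$.

*Proof.* (a) For large constants $A_1,A_2$, put
$$a_j=A_2^{-j}(r_1\wedge\sqrt t),\qquad s_j=t-a_j^2,\qquad V_j=1\wedge(A_1a_j/\varrho_{s_j}).$$
If $V_j=1$, Lemma 6(a) gives $\mathbb E[V_{j+1}\mid\mathcal F_{s_j}]\le1-c_0+2A_1/A_2$.

If $V_j<1$, Lemma 2 bounds the conditional probability that $\varrho$ halves during $[s_j,t]$ by $Ca_j/\varrho_{s_j}=CV_j/A_1$. Hence
$$\mathbb E[V_{j+1}\mid\mathcal F_{s_j}]\le(2/A_2+C/A_1)V_j.$$

Choose $A_1$, and then $A_2$, large. Then $\mathbb EV_j\le(1-c_0/2)^j$. The halving estimate also gives $\mathbb P(\varrho_t\le A_1a_j/2)\le\mathbb EV_j$, which proves (a).

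(b) Apply Lemma 6(b) at the successive first hitting times of dyadic levels between $r'$ and $r$. Each trial succeeds with conditional probability at least $c_0$. If the crossing occurs, the successes give disjoint blocks. Azuma's inequality gives the bound.

(c) We are in case (P). Choose a nonzero functional $\ell_2$ on $E$ annihilating every $m_i$. It takes both signs on the cone $E\cap\mathbb R^I_+$. Indeed, start the deterministic reflection problem at a point with active set $I$. Reflection initially leaves $\ell_2(z)$ unchanged, and the input can move it in either direction.

Next minimize $\|v\|$ on the slice $\{v\in E\cap\mathbb R_+^I:\sum v^i=1\}$. Separation gives a supporting functional $\ell_1$ at the minimizer that is strictly positive on the slice. By (5), $\ell_1(m_i)\ge0$ for all $i$. The functionals $\ell_1,\ell_2$ are independent because $\ell_2$ changes sign on the cone.

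During the crossing, $\zeta=(\ell_1(z),\ell_2(z))$ stays in a fixed sector of angle less than $\pi$, and $|\zeta|$ is comparable to $\varrho^I$. It is a uniformly nondegenerate Itô process plus a nondecreasing push in direction $(1,0)$. We may take the sector to contain this direction.

Make an $\mathcal F_\tau$-measurable linear change of variables so that the covariance at time $\tau$ is the identity. After a rotation, in complex notation, both $\zeta$ and the unit push direction $\omega$ have argument in $[-\pi/2+c,\pi/2-c]$. Set
$$f(\zeta)=\operatorname{Re}(\bar\omega\log\zeta)+c'(\arg\zeta)^2.$$
For small $c'>0$,
$$\partial_\omega f=\operatorname{Re}(1/\zeta)+O(c'/|\zeta|)\ge0,$$
and the Laplacian of $f$ is $2c'|\zeta|^{-2}$.

On the event in question, $|\zeta|\le Cr_1$ and the covariance stays within $Cr_1$ of the identity. Stop when either bound fails, a face outside $I$ is near, or the crossing ends. The drift of $V=e^{-\vartheta f(\zeta)}$ is then at most
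$$\vartheta V|\zeta|^{-2}(-c'+C\vartheta+Cr_1),$$
which is nonpositive for small $\vartheta$ and $r_1$. The push also decreases $V$, so $V$ is a supermartingale.

Finally, $V$ is comparable to $|\zeta|^{-\vartheta\operatorname{Re}\omega}$, and $\operatorname{Re}\omega$ is bounded below. Optional stopping proves (c). ∎

## 5. A deterministic grid

Fix $\lambda=(\alpha,x)$ and a large integer $\Gamma$. For small $\varepsilon$, put $\nu=\sqrt\varepsilon$. Let $\hat h$ be the smallest power of $2$ with $\hat h^{\Gamma^{2N+1}}\ge\nu$.

Among the $N+1$ numbers $\hat h^{\Gamma^l}$, $0\le l\le N$, choose $h_0$ such that
$$\text{no }\rho_i(\alpha,x)\text{ lies in }(h_0^{\Gamma/4},h_0^{1/4}].\tag{10}$$
This is possible because the $N+1$ intervals are disjoint. For $0\le l\le N$, put
$$h_l=h_0^{\Gamma^l},\qquad R_l=h_l^{\Gamma/6},\qquad R_l'=h_l^{\Gamma/5}.$$
Let $h=h_N$ and $m=\lfloor c\log(R_0/R_0')\rfloor$, with $c$ from Lemma 7(b). Then $h_0\le C\varepsilon^c$, $\nu\le h^\Gamma$, and $m$ is comparable to $\log(1/\varepsilon)$.

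Let $\Omega_\varepsilon$ be the event that, for every $l$:

- **(G1)** $Z$ has oscillation at most $h_l^{1/3}$ on each subinterval of $[0,T]$ of length at most $h_l$.
- **(G2)** $\varrho_s\ge R_l$ at every multiple $s$ of $h_l$ in $[h_0,T]$.
- **(G3)** None of the events bounded in Lemma 7(b),(c) occurs with $(r,r')=(R_l,R_l')$. Here $I$ is any admissible set, and $\tau$ is either a multiple of $h_l$ in $[0,T]$ or the first time from such a multiple at which a specified face is near.

At level $l$ there are $O(h_l^{-1})$ conditions in (G2) and (G3). For large $\Gamma$, each fails with probability $O(h_l^2)$, by Lemma 7. The Hölder bound on $Z$ handles (G1). Thus
$$\mathbb P(\Omega_\varepsilon^c)\le C\varepsilon^c.\tag{11}$$

Divide $[0,T]$ into *cells*: first $[0,h_0]$, and then intervals of length $h$. For $t\ge h_0$, let $s(t)$ be the last cell endpoint strictly before $t$. Let $A(t)$ be the set of faces near at some time in $[s(t),t]$.

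Call $t$ *bad* if $t<h_0$, or if
$$t>h_0,\qquad |A(t)|=1,\qquad |K_t-K_{s(t)}|<m\nu.$$
All other times are *good*.

**Proposition 8.** For small $\varepsilon$, the following hold on $\Omega_\varepsilon$.

(a) If $t>h_0$ is bad, then $\varrho_t<R_N$. In particular, the right endpoint of every cell is good.

(b) Suppose $t$ is good and $A(t)\ne\emptyset$. If $t=h_0$, assume also $x\notin\mathcal W$. Then there are a regular admissible $I\supset A(t)$ and an interval $[s,t]$ of length at most $h_0$ that contains $m$ $I$-blocks and during which only faces in $I$ are near.

The required smallness of $\varepsilon$ is uniform in $\lambda$ if $\mathcal W=\emptyset$.

*Proof.* (a) Suppose $A(t)=\{i\}$ and $\varrho_t\ge R_N$. Then an outward crossing for $\{i\}$ follows the first time in the cell at which face $i$ is near. It contains $m$ pushes. Since $K$ moves monotonically along $e_i$ during $[s(t),t]$, the time $t$ is good.

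(b) If $t>h_0$ and $|A(t)|=1$, divide $[s(t),t]$ into $m$ pushes.

Suppose $t>h_0$ and $|A(t)|\ge2$. Let $s_l$ be the last multiple of $h_l$ strictly before $t$, and let $A_l$ be the set of faces near during $[s_l,t]$. By (G1) and (L2), the sets $\bar A_l$ exist and
$$\bar A_0\supset\bar A_1\supset\dots\supset\bar A_N\supset A(t).$$
Two consecutive sets coincide, say $I=\bar A_l=\bar A_{l+1}$. Then
$$\varrho^I_{s_l}\ge R_l,\qquad\varrho^I_t\le Ch_{l+1}^{1/3}\le R_l'.$$
So $[s_l,t]$ contains an inward crossing. By (G3), $I$ is regular and the crossing contains $m$ blocks.

Finally let $t=h_0$. Put $A=\{i:\rho_i(\alpha,x)\le h_0^{\Gamma/4}\}$ and $I=\bar A$. By (10) and (G1), no face outside $I$ is near in the first cell. Also $\varrho_0^I\le R_0'$ and $\varrho^I_{h_0}\ge R_0$, so the cell contains an outward crossing and hence $m$ blocks.

If $\mathcal W=\emptyset$, then $I$ is regular. Otherwise $I=I(x)$ for small $\varepsilon$, and this set is regular because $x\notin\mathcal W$. ∎

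Call a boundary time $t$ *left-pushed* if, for each $i\in I(\alpha,Z_t)$, every left neighbourhood of $t$ contains a compact interval on which only face $i$ is touched and $K$ is nonconstant. Define *right-pushed* similarly.

**Corollary 9.** Almost surely:

- $Z_t\notin\mathcal W$ for all $t>0$;
- every $t>0$ with $|I(\alpha,Z_t)|\ge2$ is left-pushed;
- every other boundary time $t>0$ is left-pushed or right-pushed;
- if $x\notin\mathcal W$ lies on a face, time $0$ is right-pushed.

*Proof.* By (11), $\Omega_{2^{-n}}$ holds for all large $n$, almost surely. A time $t>0$ with at least two active faces is good for large $n$. The set $I$ constructed above then equals $I(\alpha,Z_t)$, by continuity of $Z$. Proposition 8(b) gives the first two assertions. For the other two, apply it at the right endpoint of the cell containing $t$. ∎

## 6. Finite differences are almost linear

From now on, $x\notin\mathcal W$. Let $\lambda'\in\Lambda$ and define $u^i$ by (6). Taylor's formula gives
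$$u_t^i=\rho_i'(\alpha,Z_t)[\Delta\alpha,\Psi_t+D_t\Delta K_t]+O\big((\Delta^*)^{1+\gamma}\big).\tag{12}$$

**Lemma 10.** Suppose that on $[s,t]$ both paths touch only faces in a regular admissible $I$, contained in the set $I_0$ of the frame at $Z_s$. Put $u=(u^i)_{i\in I}$ and
$$\varpi=\operatorname{osc}_{[s,t]}\Psi+\Delta^*\big(\Delta^*+\operatorname{osc}_{[s,t]}Z\big)^\gamma.$$

(a) For $s',t'\in[s,t]$, we have $|\Delta K_{t'}-\Delta K_{s'}|\le C(|u_{t'}-u_{s'}|+\varpi)$.

(b) If $[s,t]$ splits into $n$ intervals, each containing a zero of every $u^i$, $i\in I$, then
$$|u_t|\le C(q_1^n\Delta^*+\varpi)$$
for a constant $q_1<1$.

*Proof.* Freeze the coefficients of (12) at time $s$. This gives
$$u_{t'}-u_{s'}=QD^0(\Delta K_{t'}-\Delta K_{s'})+O\big(\varpi+\eta|\Delta K_{t'}-\Delta K_{s'}|\big).$$
Part (a) follows from (3).

On each of the $n$ intervals $[s',t']$, Lemma 1 therefore applies with $\operatorname{osc}\psi\le C(\varpi+\eta\sup|u|)$. Its first part gives $\sup|u|\le C(|u_{s'}|+\varpi)$. Its second part then gives
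$$\|u_{t'}\|\le(q+C\eta)\|u_{s'}\|+C\varpi.$$
Iterate. ∎

Suppose $|\Delta\lambda|\le\varepsilon$. Let $\Omega'=\Omega_\varepsilon\cap\{\Delta^*\le c\nu\}$, with $c$ small. By Lemma 4, its complement has probability at most $C\varepsilon^c$.

On $\Omega'$, the path $Z'$ touches only faces that are near for $Z$. During an $i$-push, both $K$ and $K'$ are nonconstant, so both paths touch face $i$. Hence $u^i$ has a zero there. Proposition 8 and Lemmas 4 and 10 now give the key estimate:
$$|u_t^i|\le\Xi\,\varepsilon^c|\Delta\lambda|\qquad\text{on }\Omega',\text{ for all good }t\text{ and }i\in A(t).\tag{13}$$

**Lemma 11.** We have $\Psi=\Delta x+\mathcal T(\Delta\alpha,\Delta Z,\Delta K)+\mathcal R$, where
$$\big\||\mathcal R|_T\big\|_p\le C\varepsilon^{\theta_p}|\Delta\lambda|$$
for some $\theta_p>0$.

*Proof.* In (8), the Taylor remainder of $\Delta F$ contributes $O(|\Delta\lambda|^{1+\gamma})$, by BDG and Lemma 4. It remains to bound $\int\Delta D\,d\Delta L$ in case (C). Its supremum is always at most $\Xi|\Delta\lambda|$, so by Hölder's inequality we may work on $\Omega'$.

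The first cell contributes at most $\Xi h_0^{1/3}|\Delta\lambda|$. Within any other cell, $A(t)$ increases and the bad times form an interval. The cell therefore splits into at most $N+2$ intervals: at most one bad, and the rest good with $A(t)$ constant.

On a bad interval, $L$ has variation at most $m\nu$. By monotonicity, $L'$ has variation at most $m\nu+C\Delta^*$. All bad intervals together contribute at most $C\Delta^*m\nu/h$.

On a good interval with $A(t)=A$, (13) and Lemma 10(a) with $I=A$ give
$$\operatorname{osc}\Delta K\le\Xi\varepsilon^c|\Delta\lambda|.$$
The same bound follows for $\Delta Z=\Psi+D\Delta K$, and then for $\Delta D$ by Taylor's formula. Freeze $\Delta D$ at one point of the interval. The integral over any subinterval is then at most
$$C(\Delta^*)^2+\Xi\varepsilon^c|\Delta\lambda|\,(\operatorname{var}L+\operatorname{var}L').$$

Sum over the $O(1/h)$ intervals. Since $\Delta^*\le\nu$ and $\nu/h\le\nu^{1-1/\Gamma}$, the total is at most $\Xi\varepsilon^c|\Delta\lambda|$. ∎

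**Proposition 12.** Take at most $M+J+1$ points $\lambda_l\in\Lambda$ within distance $\varepsilon$ of $\lambda$. Let $a_l$ be real numbers with
$$\sum a_l(\lambda_l-\lambda)=0,\qquad\sum|a_l|\,|\lambda_l-\lambda|\le1.$$
Let $\hat\Psi,\hat Z,\hat K$ be the corresponding linear combinations of $\Psi,\Delta Z,\Delta K$. Then, for some $\theta_p>0$,
$$\big\||\hat\Psi|_T\big\|_p+\sup_{t_0\le t\le T}\|\hat K_t\|_p\le C\varepsilon^{\theta_p}.$$

*Proof.* Let $\Omega''$ be the intersection of the events $\Omega'$ for the points $\lambda_l$. On this event, (12) and (13) give
$$|n_i(\alpha,Z_t)\cdot D_t\hat K_t|\le C|\hat\Psi_t|+\Xi\varepsilon^c\qquad(t\text{ good},\ i\in A(t)).$$
Also $\hat K_t-\hat K_{s(t)}\in\operatorname{span}\{e_i:i\in A(t)\}$.

Fix a good $t$. Apply Lemma 5 to the step function that samples $\hat K$ at the cell endpoints before $t$ and at $t$. All its jump times are good. We obtain
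$$|\hat K_t|\le C[\![\hat\Psi]\!]_t+\Xi\varepsilon^c,$$
where $C$ does not depend on the mesh $a$ of the stopping times. Thus the adapted process $\mathcal E_t=(|\hat K_t|-C[\![\hat\Psi]\!]_t)^+$ always satisfies
$$\mathcal E_t\le\Xi\big(\varepsilon^c+1_{(\Omega'')^c}+1_{\{t\text{ bad}\}}\big).$$

By Proposition 8(a), Lemma 7(a) and (11), $\mathbb P(t\text{ bad})\le C\varepsilon^c$ for $t>h_0$. The set of bad times has $dL$-measure at most $\Xi h_0^{1/3}+Cm\nu/h$. By Hölder's inequality, each of
$$\Big(\int_0^T\mathcal E_t^2\,dt\Big)^{1/2},\qquad\int_0^T\mathcal E_t\,|dL_t|,\qquad\mathcal E_t\ \ (t>h_0)$$
has $L^p$ norm at most $C\varepsilon^{\theta_p}$, for every $p$.

Lemma 11 gives $\hat\Psi=\mathcal T(0,\hat Z,\hat K)+\hat{\mathcal R}$. The integrand is bounded by $C[\![\hat\Psi]\!]+C\mathcal E$. Split it as $g+g'$, with $|g|\le C[\![\hat\Psi]\!]$ and $|g'|\le C\mathcal E$.

Apply Lemma 3 with $V^0=\hat{\mathcal R}+\int g'\,dS$. This bounds $\hat\Psi$. The bound on $\hat K_t$ follows from the definition of $\mathcal E_t$ and (7). ∎

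## 7. Proofs of the main results

Existence, uniqueness and avoidance of $\mathcal W$ have been proved.

**Step 1: differentiability in $L^p$.** Let $V(\lambda')$ denote either $\Psi$, with values in $C[0,T]$, or $\Delta K_t$ for a fixed $t\ge t_0$. Take the basis $(v_l)$ from (L3).

Proposition 12, applied to two points on a ray, shows that $V(\lambda+\varepsilon v_l)/\varepsilon$ is Cauchy in every $L^p$, with rate $\varepsilon^{\theta_p}$. The limits define a random linear map $\dot V$.

For general $\lambda'$, put $\varepsilon=|\Delta\lambda|$ and write $\Delta\lambda=\sum a_l\varepsilon v_l$, with bounded $a_l$. Proposition 12 gives
$$\|V(\lambda')-\dot V[\Delta\lambda]\|_p\le C|\Delta\lambda|^{1+\theta_p}.\tag{14}$$
Since $\Delta Z=\Psi+D\Delta K$, this is the expansion in assertion 4.

If $\mathcal W=\emptyset$, all constants are uniform. Expand $Z_t^{\lambda+\varepsilon v_l}-Z_t^\lambda$ once about $\lambda$ and once about $\lambda'$. Comparing the two expansions gives the Hölder bound on the derivative.

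**Step 2: almost sure differentiability.** Let $r(\lambda')$ be the remainder in (14). If $\lambda',\lambda''$ are within $\varepsilon$ of $\lambda$, then Lemma 4 and (14) give
$$\|r(\lambda')-r(\lambda'')\|_p\le C\min(|\lambda'-\lambda''|,\varepsilon^{1+\theta_p})\le C\varepsilon^{1+\theta_p/2}\Big(\frac{|\lambda'-\lambda''|}{\varepsilon}\Big)^{1/2}.$$
Take $p>2(M+J)$. Kolmogorov's chaining bound, which holds on any subset of a Euclidean ball, yields
$$\Big\|\sup_{|\lambda'-\lambda|\le\varepsilon}|r(\lambda')|\Big\|_p\le C\varepsilon^{1+\theta_p/2}.$$
By Borel–Cantelli along $\varepsilon=2^{-n}$, almost surely $|r(\lambda')|=O(|\Delta\lambda|^{1+\theta_p/3})$. This holds simultaneously for $\Psi$ and for $\Delta K_t$ at all rational $t>0$.

Let $\mathcal O\subset(0,T)$ be the open set of times at which $Z$ touches no face. By Lemma 7(a), it almost surely contains any fixed time, and hence all rational times.

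If $t\in\mathcal O$, then $K$ and $K'$ are constant on a fixed neighbourhood of $t$ for all $\lambda'$ close to $\lambda$. So the expansion of $\Delta K_t$ holds at every $t\in\mathcal O$. Call its derivative $k_t$, and put $\mathcal J_t=\dot\Psi_t+D_tk_t$. This gives the expansion in assertion 2.

For $\lambda'$ close to $\lambda$, the paths are uniformly close. The deterministic estimate (9) then applies on a partition depending only on $Z$. Hence $\Delta^*=O(|\Delta\lambda|)$ almost surely.

**Step 3: boundary times.** Fix a path for which Step 2 and Corollary 9 hold. Let $\lambda'=\lambda+\varepsilon v$, with $v=(\beta,y)$ as in assertion 3; such directions span by (L3). Evaluate $k$ in direction $v$, and put
$$\xi_t^i=\rho_i'(\alpha,Z_t)[\beta,\mathcal J_t[v]].$$
Then $u_t^i/\varepsilon\to\xi_t^i$ on $\mathcal O$.

Let $t_*$ be a boundary time and $I=I(\alpha,Z_{t_*})$. On a small $\delta_1$-neighbourhood of $t_*$, Lemma 10 applies for small $\varepsilon$. By continuity of $Z$ and $\dot\Psi$, we have $\limsup_{\varepsilon\to0}\varpi/\varepsilon\le\omega(\delta_1)$, where $\omega(\delta_1)\to0$ as $\delta_1\to0$.

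On any fixed compact interval where $Z$ touches only face $i$ and $K$ is nonconstant, $u^i$ has a zero for small $\varepsilon$. There are three cases.

*Suppose $t_*$ is left-pushed.* For each $n$ there is $\delta_2>0$ such that the hypothesis of Lemma 10(b) holds on $[t_*-\delta_1,t_*-\delta_2]$ for small $\varepsilon$. On $[t_*-\delta_2,t_*+\delta_1]$ we therefore have
$$\limsup_{\varepsilon\to0}\varepsilon^{-1}\big(\sup|u|+\operatorname{osc}\Delta K\big)\le C\big(q_1^n+\omega(\delta_1)\big),$$
with a path-dependent constant. Thus $k$ has a two-sided limit at $t_*$ along $\mathcal O$. The quotient $\Delta K_{t_*}/\varepsilon$ converges to that limit, and $\xi^i\to0$ at $t_*$ for $i\in I$.

*Suppose $t_*$ is right-pushed.* Lemma 10(b) applies on $[t_*,t]$ for each $t\in(t_*,t_*+\delta_1]$, with arbitrarily large $n$ as $\varepsilon\to0$. By Lemma 10(a), $k$ has a right limit at $t_*$. Also $\xi^i_{t_*+}=0$ for $i\in I$.

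*Suppose $t_*>0$ is not left-pushed.* Then it is right-pushed, $I=\{i\}$, and $K$ is constant just before $t_*$. By Corollary 9 there are no boundary times just before $t_*$. So $t_*$ ends an excursion, and $k$ is constant just before it.

In this last case, $K'$ can increase at the end of the excursion only within time $o(1)$ of $t_*$. Write this increase as $l_t^\varepsilon e_i$. On that shrinking interval, (12) gives
$$u_t^i/\varepsilon=\xi^i_{t_*-}+(n_i\cdot d_i)\,l^\varepsilon_t/\varepsilon+o(1),$$
with $n_i,d_i$ evaluated at $(\alpha,Z_{t_*})$. We have $u^i_{t_*}\ge0$. If $l^\varepsilon_{t_*}>0$, then $u^i\le0$ at its last time of increase. Therefore
$$(n_i\cdot d_i)\,l^\varepsilon_{t_*}/\varepsilon\longrightarrow\max(-\xi^i_{t_*-},0).$$
The jump of $\mathcal J[v]$ is a multiple of $d_i$, and $\xi^i_{t_*+}=0$. So the directional derivative at $t_*$ is the left limit of $\mathcal J[v]$ if $\xi^i_{t_*-}\ge0$, and the right limit otherwise.

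Extend $k$ and $\mathcal J$ from $\mathcal O$ by right limits. They are adapted and càdlàg, and assertion 3 holds.

**Step 4: the derivative equation.** Step 3 gives the boundary constraint in (2). On a compact time interval, $Z'$ eventually touches only faces that $Z$ touches there. Passing to the limit, and then to right limits, gives both span conditions.

Divide the identity of Lemma 11 by $\varepsilon$ along a basis direction. The difference quotients converge outside a countable set of times, and their suprema are bounded in every $L^p$. The measures $dt$ and $dL$ have no atoms. The integrals therefore converge, which gives the first line of (2). Fatou's lemma gives the moment bounds, and linearity covers all $(\beta,y)$.

For uniqueness, let $(\varphi,k)$ be the difference of two solutions. Put
$$\psi=\varphi-Dk=\mathcal T(0,\varphi,k).$$
For $i\in I(\alpha,Z_s)$ we have $|n_i\cdot D_sk_s|\le C|\psi_s|$. Lemma 5, with $A_s=I(\alpha,Z_s)$, gives $|k|\le C[\![\psi]\!]$. Lemma 3 with $V^0=0$ gives $\psi=0$, so $k=\varphi=0$. This completes the proof of Theorem A. ∎

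**Proof of Corollary B.** The formula for $\Theta'$ and its Hölder continuity follow from assertion 4, Lemma 4 and Taylor's formula for $f$.

If $i\in I(\alpha,x)$, the constant pair $(\varphi,k)=(0,-e_i)$ solves (2) in direction $(0,d_i(\alpha,x))$, because
$$d_i(\alpha,x)+(D_t-D_0)e_i-D_te_i=0.$$
By uniqueness, $\mathcal J_t[0,d_i(\alpha,x)]=0$. This gives the boundary condition. ∎

## References

[A1] S. Andres, *Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection*, Ann. Inst. H. Poincaré Probab. Stat. 45 (2009).

[A2] S. Andres, *Pathwise differentiability for SDEs in a smooth domain with reflection*, Electron. J. Probab. 16 (2011).

[B] K. Burdzy, *Differentiability of stochastic flow of reflected Brownian motions*, Electron. J. Probab. 14 (2009).

[BC] M. Brokate and C. Christof, *Directional differentiability for solution operators of sweeping processes with convex polyhedral admissible sets*, arXiv:2503.17740.

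[BK] A. Bernard and A. El Kharroubi, *Régulations déterministes et stochastiques dans le premier orthant de $\mathbb R^n$*, Stochastics Stochastics Rep. 34 (1991).

[CGK] C. Costantini, E. Gobet and N. El Karoui, *Boundary sensitivities for diffusion processes in time dependent domains*, Appl. Math. Optim. 54 (2006).

[DI] P. Dupuis and H. Ishii, *On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications*, Stochastics Stochastics Rep. 35 (1991).

[DR] P. Dupuis and K. Ramanan, *Convex duality and the Skorokhod problem I, II*, Probab. Theory Related Fields 115 (1999).

[DZ] J.-D. Deuschel and L. Zambotti, *Bismut–Elworthy's formula and random walk representation for SDEs with reflection*, Stochastic Process. Appl. 115 (2005).

[KP] T. Kurtz and P. Protter, *Weak limit theorems for stochastic integrals and stochastic differential equations*, Ann. Probab. 19 (1991).

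[LR1] D. Lipshutz and K. Ramanan, *On directional derivatives of Skorokhod maps in convex polyhedral domains*, Ann. Appl. Probab. 28 (2018); arXiv:1602.01860.

[LR2] D. Lipshutz and K. Ramanan, *Pathwise differentiability of reflected diffusions in convex polyhedral domains*, Ann. Inst. H. Poincaré Probab. Stat. 55 (2019). Numbering follows arXiv:1705.02278.

[LZ] Y. Lu and Y. Zhu, *An AI-assisted solution to the signed BAR conjecture: uniqueness in the Harrison–Reiman class and a completely-$\mathcal S$ class obstruction*, arXiv:2607.03639.

[MR] A. Mandelbaum and K. Ramanan, *Directional derivatives of oblique reflection maps*, Math. Oper. Res. 35 (2010).

[R] K. Ramanan, *Reflected diffusions defined via the extended Skorokhod map*, Electron. J. Probab. 11 (2006).
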